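# Error estimates for the finite element approximation of a shape optimization problem without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the moving mesh discretization of a shape optimization problem governed by the Poisson equation in two and three dimensions. The cost contains no perimeter or Tikhonov term. The domain, the state and the adjoint state are approximated by isoparametric elements of any degree $k\ge1$, so polygonal and polyhedral shapes are included. Near a smooth optimal shape that satisfies the second order sufficient condition in $H^{1/2}$, the discrete problem has exactly one minimizer in a Lipschitz neighbourhood of fixed size. Its boundary converges with order $h^{k+1}|\log h|$ in the Hausdorff distance and with order $h^k$ in the Lipschitz norm. The optimal value converges with order $h^{2k}$.

**Keywords:** shape optimization, Bernoulli problem, nonsingular solution, isoparametric finite elements, error estimates

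**AMS subject classifications.** 49Q10, 49M25, 65N15, 65N30

## 1. Introduction

Consider the shape optimization problem

$$\min_G\ J(G):=\int_G \ell(x,y)\,dx\quad\text{subject to} \tag{1.1a}$$
$$-\Delta y=f\ \text{ in }G,\qquad y=0\ \text{ on }\partial G, \tag{1.1b}$$

where $G\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain. The functions $f(x)$ and $\ell(x,y)$ are of class $C^\infty$. For $x$ in bounded sets, $\ell$ and its derivatives up to order three are bounded by $C(1+|y|^3)$. Tracking functionals have this form. So does the choice $\ell=-fy+Q(x)^2$, whose stationary shapes solve the Bernoulli free boundary problem $|\nabla y|=Q$ on $\partial G$.

The second order theory of the continuous problem is well developed [21, 11, 10]. The cost is differentiable with respect to Lipschitz deformations, but its Hessian can be coercive only in the much weaker norm of $H^{1/2}(\partial G)$. The Hessian also vanishes on every deformation that fixes the boundary.

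In computations, one triangulates the domain and optimizes the positions of the boundary nodes. Convergence of discrete optimal or stationary shapes has been studied since the 1970s by compactness arguments, which give no rate [3, 20, 8, 2, 12]. Rates are available when the problem is modified or only partly discretized. In [23, 18] the cost penalizes derivatives of the boundary parametrization, and in [28] surface tension has a similar effect. The estimates of [15] need no regularization, but the discrete boundaries are of class $C^{2,\alpha}$ and the state equation is solved exactly. Discrete shape gradients on a given domain are analysed in [22], and a discrete shape gradient flow on finite time intervals in [19]. High order convergence of moving mesh methods is observed experimentally in [26]. To our knowledge, the order of convergence of the optimal shape has remained open for the fully discrete, unregularized problem.

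We answer this question for smooth nondegenerate solutions of (1.1). For every degree $k\ge1$ we prove

- (i) existence and local uniqueness of a discrete stationary shape near every nonsingular stationary shape,
- (ii) quadratic growth of the discrete cost in a Lipschitz neighbourhood independent of $h$, under the second order sufficient condition,
- (iii) the orders $h^{k+1}|\log h|$ in $L^\infty$ and $h^k$ in $W^{1,\infty}$ for the boundary, the state and the adjoint state, and $h^{2k}$ for the value,
- (iv) the same results under a volume constraint.

For $k=1$, the order obtained for the boundary is shown to be sharp up to the logarithm.

The norms of $L^r(\Omega)$ and $W^{1,r}(\Omega)$ are written $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$, also for vector fields, and $r'$ is the conjugate exponent. Gradients are row vectors. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$, and $a\simeq b$ if also $b\lesssim a$. The mesh size is always taken sufficiently small.

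Section 2 contains the optimality conditions and a reduction of the Hessian. Section 3 introduces the finite element spaces and treats the linear problems. The shape is discretized in Section 4, where (i) and (ii) are proved. Section 5 contains the error estimates.

The strategy is taken from the analysis of the optimal control of the von Kármán equations by Mallik, Nataraj and Raymond [24], which builds on [5, 7, 25]. See [6, 17] for recent results on fixed domains. In [24], the linearization at a nonsingular solution is a compact perturbation of an isomorphism, a frozen Newton map is a contraction, and a supercloseness estimate gives an additional order. In (1.1) the control enters the principal part of the equation, and no such splitting is visible. We recover it by passing, node by node, from Lagrangian to Eulerian increments. At the continuous level this is the classical relation between material and shape derivatives, also known as Alinhac's good unknown [1]. Combining maximum norm or $W^{1,q}$ theory with a fixed point argument goes back to [16, 28].

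## 2. Weak formulation and auxiliary results

This section formulates (1.1) on a fixed domain, states the optimality conditions and determines the structure of the Hessian.

### 2.1. Weak formulation

Let $\Omega$ be a bounded $C^\infty$ domain with boundary $\Gamma$ and outer normal $\nu$. Its state and adjoint state $\bar y,\bar p\in H^1_0(\Omega)$ solve $-\Delta\bar y=f$ and $-\Delta\bar p=\ell_y(x,\bar y)$. The pair $\bar u=(\bar y,\bar p)$ is smooth on $\overline\Omega$. We extend $\bar u$ and $\nu$ smoothly to $\mathbb R^d$.

For small $\theta\in W^{1,\infty}(\Omega)^d$, put $\Omega(\theta)=(\mathrm{id}+\theta)(\Omega)$ and $j(\theta)=J(\Omega(\theta))$. For $Z=(\theta,v)$ with $v=(v_1,v_2)$, define

$$L(Z)=\int_\Omega\Big(\ell(x+\theta,v_1)+f(x+\theta)v_2-\nabla v_1M\cdot\nabla v_2M\Big)\det(I+\nabla\theta)\,dx, \tag{2.1}$$

where $M=(I+\nabla\theta)^{-1}$. The equation $\partial_{v_2}L=0$ on $H^1_0(\Omega)$ is the state equation of $\Omega(\theta)$, transported to $\Omega$. If $v_1\in H^1_0(\Omega)$ solves it, then $L(Z)=j(\theta)$ for every $v_2\in H^1_0(\Omega)$.

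Set $\bar Z=(0,\bar u)$, $\mathbf X=H^1(\Omega)^d\times H^1_0(\Omega)^2$ and $\mathcal H=L''(\bar Z)$. The integrand in (2.1) is a smooth function of $(x,Z,\nabla Z)$. Hence $\mathcal H$ is bounded on $W^{1,q}\times W^{1,q'}$. For $Z_1$ in a fixed $W^{1,\infty}$ ball around $\bar Z$, Hölder's inequality gives

$$\big|(L''(Z_1)-\mathcal H)(Z,\tilde Z)\big|\lesssim\|Z_1-\bar Z\|_{1,r_1}\|Z\|_{1,r_2}\|\tilde Z\|_{1,r_3},\qquad \tfrac1{r_1}+\tfrac1{r_2}+\tfrac1{r_3}=1. \tag{2.2}$$

### 2.2. Optimality conditions

The *Eulerian increment* of a direction $Z=(\theta,v)\in\mathbf X$ is
$$v'=v-\nabla\bar u\,\theta .$$
Let $\Lambda=\ell(x,\bar y)+f\bar p-\nabla\bar y\cdot\nabla\bar p$. The integrand of $L'(\bar Z)Z$ equals
$$\ell_y(x,\bar y)v_1'+fv_2'-\nabla v_1'\cdot\nabla\bar p-\nabla\bar y\cdot\nabla v_2'+\operatorname{div}(\Lambda\theta).$$
Green's formula therefore gives
$$L'(\bar Z)Z=\int_\Gamma\big(\ell(x,0)+\partial_\nu\bar y\,\partial_\nu\bar p\big)\,\theta\cdot\nu\,ds.$$
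From now on, $\Omega$ is assumed to be *stationary*:

$$\ell(x,0)+\partial_\nu\bar y\,\partial_\nu\bar p=0\ \text{ on }\Gamma,\qquad\text{that is,}\qquad L'(\bar Z)=0\ \text{ on }\mathbf X. \tag{2.3}$$

The linearized state equation is

$$\mathcal H\big(Z,(0,0,\varphi)\big)=0\qquad\forall\varphi\in H^1_0(\Omega). \tag{2.4}$$

It determines $v_1$ from $\theta$ and does not involve $v_2$. Differentiate twice the identity $j(\theta)=L(\theta,y^\theta,\bar p)$, where $y^\theta$ is the transported state. Since $L$ is affine in $v_2$, we obtain

$$j''(0)\theta^2=\mathcal H(Z,Z)\quad\text{for every }Z=(\theta,v)\in\mathbf X\text{ satisfying (2.4)}. \tag{2.5}$$

This formula extends $j''(0)$ continuously from smooth fields to $H^1(\Omega)^d$. The *second order sufficient condition* requires, for some $\delta>0$,

$$j''(0)\theta^2\ge\delta\,\|\theta\cdot\nu\|^2_{H^{1/2}(\Gamma)}\qquad\forall\theta\in H^1(\Omega)^d. \tag{2.6}$$

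Fix a smooth vector field $m$ with $m\cdot\nu\ne0$ on $\Gamma$. It will prescribe the directions in which the boundary nodes move. Let $\mathbf X_m$ consist of those $Z\in\mathbf X$ for which $\theta$ is parallel to $m$ on $\Gamma$.

**Definition 2.1 (Nonsingular shape).** The stationary shape $\Omega$ is *nonsingular* if $\ell(\cdot,0)>0$ on $\Gamma$, and if every $Z\in\mathbf X_m$ with $\mathcal H(Z,\cdot)=0$ on $\mathbf X_m$ satisfies $\theta=0$ on $\Gamma$.

For example, take $f=d$ and $\ell=-dy+|x|^4$. The unit ball is stationary, and $j''(0)\theta^2=2\int_\Omega|\nabla\tau|^2dx+2\int_\Gamma\tau^2ds$, where $\tau$ is the harmonic extension of $\theta\cdot\nu$. Thus (2.6) holds.

### 2.3. Some auxiliary results

**Lemma 2.1 (Invariance).**
(a) *For $\eta\in H^1_0(\Omega)^d$, the functional $\mathcal H((\eta,\nabla\bar u\,\eta),\cdot)$ vanishes on $\mathbf X$.*

(b) *Let $Z\in\mathbf X$ satisfy (2.4), with $\theta=0$ on $\Gamma$. Then $v_1'=0$. If also $\mathcal H(Z,(0,\varphi,0))=0$ for all $\varphi\in H^1_0(\Omega)$, then $v_2'=0$.*

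*Proof.* Let $\eta\in C_c^\infty(\Omega)^d$ and $\phi_s=\mathrm{id}+s\eta$. A change of variables gives
$$L(s\eta+\theta\circ\phi_s,\,v\circ\phi_s)=L(\theta,v).$$
By (2.3), $L'(s\eta,\bar u\circ\phi_s)$ therefore vanishes on $\mathbf X\cap W^{1,\infty}$ for small $s$. Differentiation at $s=0$ and density prove (a).

In (b), part (a) allows us to replace $Z$ by $(0,v')$, where $v'\in H^1_0(\Omega)^2$. The two equations then become $\Delta v_1'=0$ and $-\Delta v_2'=\ell_{yy}(x,\bar y)v_1'$. ∎

We next compute the principal part of $\mathcal H$. Put
$$S=-\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U=\nabla\bar u,\qquad A=\nabla\theta,\qquad B=\nabla v-UA.$$
The gradient term in (2.1) is $\frac12S(\nabla vM):(\nabla vM)$, and
$$(U+s\nabla v)(I+sA)^{-1}=U+sB-s^2BA+O(s^3).$$
Consequently, the part of the integrand of $\mathcal H(Z,Z)$ that is quadratic in $\nabla Z$ equals

$$SB:B+2\sum_{\alpha,i,j}(SU)_{\alpha i}\big(B_{\alpha i}A_{jj}-B_{\alpha j}A_{ji}\big)+\Lambda\sum_{i,j}\big(A_{ii}A_{jj}-A_{ij}A_{ji}\big). \tag{2.7}$$

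All other terms have smooth coefficients and contain at most one derivative of $Z$. We call such terms *lower order*. Both sums in (2.7) consist of $2\times2$ minors. These have the same divergence structure as the von Kármán bracket: for smooth $c$, $\varphi\in H^1_0(\Omega)$ and $\psi\in H^1(\Omega)$,

$$\int_\Omega c\,(\partial_i\varphi\,\partial_j\psi-\partial_j\varphi\,\partial_i\psi)\,dx=-\int_\Omega\varphi\,(\partial_ic\,\partial_j\psi-\partial_jc\,\partial_i\psi)\,dx. \tag{2.8}$$

**Lemma 2.2.** *Condition (2.6) implies that $\Omega$ is nonsingular.*

*Proof.* If $Z\in\mathbf X_m$ and $\mathcal H(Z,\cdot)=0$ on $\mathbf X_m$, then (2.5) and (2.6) give $\theta\cdot\nu=0$ on $\Gamma$. Since $m$ is transversal, $\theta=0$ there.

It remains to show that $\ell(x_0,0)>0$ for $x_0\in\Gamma$. Choose $t_n\in C^\infty(\Gamma)$ with $\|t_n\|_{H^{1/2}(\Gamma)}=1$ and supports shrinking to $x_0$. Their harmonic extensions $\tau_n$ tend weakly to zero in $H^1(\Omega)$. If a smooth function $c$ vanishes near $x_0$, then $c\tau_n\in H^1_0(\Omega)$ for large $n$. Testing $\Delta\tau_n=0$ with it shows that $\int_\Omega c|\nabla\tau_n|^2dx\to0$. Thus $|\nabla\tau_n|^2$ concentrates at $x_0$.

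Let $Z_n=(\tau_n\nu,0,0)$. By (2.7), (2.8) and Rellich's theorem,
$$\mathcal H\big(Z_n,(0,0,\varphi)\big)=\int_\Omega\nabla\tau_n\cdot\nabla(\varphi\,\partial_\nu\bar y)\,dx+o(1)\|\varphi\|_{1,2}=o(1)\|\varphi\|_{1,2}.$$
Hence the linearized state associated with $\tau_n\nu$ tends to zero in $H^1_0(\Omega)$. For $Z_n$, every row of $A$ and $B$ is a multiple of $\nabla\tau_n$ up to undifferentiated terms, so the minors in (2.7) are of lower order. Therefore
$$j''(0)(\tau_n\nu)^2=-2\int_\Omega\partial_\nu\bar y\,\partial_\nu\bar p\,|\nabla\tau_n|^2dx+o(1)=2\ell(x_0,0)\|\nabla\tau_n\|_2^2+o(1).$$
The claim now follows from (2.6). ∎

Assume from here on that $\Omega$ is nonsingular. By (2.3), there is a smooth function $\omega>0$ with $\omega^2=-\partial_\nu\bar p/\partial_\nu\bar y$ on $\Gamma$. The vectors $n_\pm=2^{-1/2}(\omega^{-1},\mp\omega)$ satisfy
$$Sn_\pm\cdot n_\pm=\pm1,\qquad Sn_+\cdot n_-=0.$$
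On $\Gamma$, the vector $\partial_\nu\bar u$ is a nonzero multiple of $n_+$. Only the direction of $m$ matters, so we rescale it to have $\nabla\bar u\,m=-n_+$ on $\Gamma$.

Define a pointwise change of unknowns by

$$T(a,b,\eta)=(\theta,v),\qquad\theta=am+\eta,\qquad v=an_++bn_-+\nabla\bar u\,\theta. \tag{2.9}$$

Thus $v'=an_++bn_-$. The matrix $T(x)$ and its inverse are smooth, and $T(a,0,0)=(am,0)$ on $\Gamma$. With
$$\mathbf W=H^1(\Omega)\times H^1_0(\Omega),$$
it follows that $T$ maps $\mathbf W\times H^1_0(\Omega)^d$ onto $\mathbf X_m$.

**Lemma 2.3 (Reduction of the Hessian).** *For $w=(a,b)$ and $\tilde w=(\tilde a,\tilde b)$ in $\mathbf W$, and $\eta,\tilde\eta\in H^1_0(\Omega)^d$,*
$$\mathcal H\big(T(w,\eta),T(\tilde w,\tilde\eta)\big)=\mathcal B(w,\tilde w):=\mathcal A(w,\tilde w)+\mathcal K(w,\tilde w), \tag{2.10}$$
*where*
$$\mathcal A(w,\tilde w)=\int_\Omega\big(\nabla a\cdot\nabla\tilde a+a\tilde a-\nabla b\cdot\nabla\tilde b\big)\,dx.$$
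*The form $\mathcal K$ defines a compact operator $W^{1,q}\to(W^{1,q'})'$ for $1<q<\infty$. For Lipschitz $w$,*
$$|\mathcal K(w,\tilde w)|\lesssim\|w\|_\infty\|\tilde w\|_{1,1}. \tag{2.11}$$
*If $\mathcal B(w,\cdot)=0$ on $\mathbf W$, then $w=0$.*

*Proof.* By Lemma 2.1(a), we may take $\eta=\tilde\eta=0$. Up to undifferentiated terms,
$$A=m\otimes\nabla a,\qquad B=n_+\otimes\nabla a+n_-\otimes\nabla b.$$
Modulo lower order terms, the first term of (2.7) is then $|\nabla a|^2-|\nabla b|^2$. The two sums are combinations, with smooth coefficients, of $\partial_ia\,\partial_jb-\partial_ja\,\partial_ib$. Since $b\in H^1_0(\Omega)$, (2.8) turns them into lower order terms. Polarization gives (2.10) with a lower order form $\mathcal K$.

Compactness follows from Rellich's theorem. For (2.11), integrate by parts to remove the derivatives from $w$, and use the trace inequality in $W^{1,1}(\Omega)$.

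Finally, let $\mathcal B(w,\cdot)=0$. By Definition 2.1, $Z=T(w,0)$ has $\theta=0$ on $\Gamma$. Lemma 2.1(b) gives $an_++bn_-=0$, so $w=0$. ∎

Up to a compact perturbation, the linearized optimality system thus consists of one Neumann problem and one Dirichlet problem.

## 3. Discretization of state and adjoint variables

We describe the finite element spaces and then prove that the Galerkin discretization of $\mathcal B$ is stable in $W^{1,q}$.

### 3.1. Isoparametric finite elements

Let $\hat\Omega$ be a bounded smooth reference domain. Let $\hat{\mathcal T}_h$ be a quasi-uniform isoparametric simplicial triangulation of degree $k\ge1$, constructed as in [14], with boundary nodes on $\partial\hat\Omega$. Denote its domain by $\hat\Omega_h$ and its Lagrange space by $\hat V_h$. The construction provides an elementwise regular map $\hat\Phi_h:\hat\Omega\to\hat\Omega_h$ with $\|\hat\Phi_h-\mathrm{id}\|_{W^{1,\infty}}\lesssim h^k$.

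The analysis is centred at a mesh that interpolates $\Gamma$. Example 4.1 shows that the numerical method does not need to know this mesh.

**(A1)** There is a smooth diffeomorphism $F$, defined near the closure of $\hat\Omega$, with $F(\hat\Omega)=\Omega$. The map $F_h\in\hat V_h^d$ equals $F$ at the boundary nodes, and $\|F_h-F\|_{W^{1,4}(\hat\Omega_h)}\lesssim h^k$.

By inverse estimates, $F_h-F\to0$ in $W^{1,\infty}$ and the elementwise derivatives of $F_h$ are bounded. Hence $\mathcal T_h=F_h(\hat{\mathcal T}_h)$ is a regular isoparametric triangulation in the sense of [9]. Let $\Omega_h$ be its domain, $\Gamma_h=\partial\Omega_h$, $V_h$ its Lagrange space, $V_h^0=V_h\cap H^1_0(\Omega_h)$, and $I_h$ the nodal interpolation.

Near $\Gamma$ we use the coordinates $x+s\,m(x)$, $x\in\Gamma$. The parametrization $F_h\circ\hat\Phi_h\circ F^{-1}$ of $\Gamma_h$ tends to the identity in the Lipschitz norm. So $\Gamma_h$ is a Lipschitz graph $s=g_h(x)$. The smooth function $s$ vanishes at the boundary nodes, and the interpolation estimate gives
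$$\|g_h\|_{L^\infty(\Gamma)}+h\|g_h\|_{W^{1,\infty}(\Gamma)}\lesssim h^{k+1}.$$
Take a fixed cut-off function $\zeta$ with $\zeta(0)=1$. Define
$$\Phi_h(x+s\,m(x))=x+\big(s+\zeta(s)g_h(x)\big)m(x),$$
and $\Phi_h=\mathrm{id}$ away from $\Gamma$. Then $\Phi_h:\Omega\to\Omega_h$ is bi-Lipschitz, and

$$\|\Phi_h-\mathrm{id}\|_\infty+h\|\Phi_h-\mathrm{id}\|_{1,\infty}\lesssim h^{k+1},\qquad\Phi_h-\mathrm{id}\ \text{ is parallel to }m\text{ on }\Gamma. \tag{3.1}$$

*We identify each $\chi\in V_h$ with $\chi\circ\Phi_h$.* Then $V_h\subset W^{1,\infty}(\Omega)$ and $V_h^0\subset H^1_0(\Omega)$. For a fixed smooth function $c$, $\chi\in V_h$ and $1\le r\le\infty$, the usual elementwise estimates and (3.1) give

$$\|c-I_hc\|_\infty+h\|c-I_hc\|_{1,\infty}\lesssim h^{k+1}, \tag{3.2}$$
$$\|c\chi-I_h(c\chi)\|_{1,r}\lesssim h\|\chi\|_{1,r},\qquad\|\chi\|_{1,\infty}\lesssim h^{-d/r}\|\chi\|_{1,r}. \tag{3.3}$$

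Here $I_h(c\chi)$ has the values $c(z)\chi(z)$ at the nodes $z$ of $\mathcal T_h$.

### 3.2. Auxiliary linear problems

We use the following known stability result. Let $\hat V$ be $H^1(\hat\Omega)$ or $H^1_0(\hat\Omega)$. Consider a symmetric coercive form $\int_{\hat\Omega}(\nabla v\,C\cdot\nabla\chi+c\,v\chi)\,dx$ with smooth coefficients, where $c=0$ in the second case. Then

> **(R)** its Ritz projection onto $\hat V\cap(\hat V_h\circ\hat\Phi_h)$ is bounded in $W^{1,q}(\hat\Omega)$, uniformly in $h$, for $2\le q\le\infty$.

Estimates of this type go back to [27]. For smooth domains, see [29] in the Neumann case and [13] in the Dirichlet case. The form used in [13] differs from ours by $O(h)$, which is harmless by the perturbation argument below.

Set $\mathbf W_h=V_h\times V_h^0$. Define $R_h:\mathbf W\to\mathbf W_h$ by $\mathcal A(w-R_hw,\cdot)=0$ on $\mathbf W_h$.

**Lemma 3.1 (Properties of $R_h$).** *For $1<q<\infty$ and $w_h\in\mathbf W_h$,*
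$$\|w_h\|_{1,q}\lesssim\sup_{\tilde w\in\mathbf W_h}\frac{\mathcal A(w_h,\tilde w)}{\|\tilde w\|_{1,q'}}. \tag{3.4}$$
*For Lipschitz $w\in\mathbf W$,*
$$\|R_hw\|_{1,\infty}\lesssim\|w\|_{1,\infty},\qquad\|w-R_hw\|_\infty\lesssim h|\log h|\,\|w\|_{1,\infty}. \tag{3.5}$$

*Proof.* The two components decouple. We first prove the estimates for a form as in (R), with Ritz projection $R$.

Let $q\ge2$. Extend the functional generated by $w_h$ to $W^{1,q'}$ by the Hahn–Banach theorem, and solve the continuous problem in $W^{1,q}$. The solution has Ritz projection $w_h$, so (R) gives (3.4). The case $q<2$ follows by transposition.

Next let $e=w-Rw$. For $q\ge2$, the constant in the $W^{2,q'}$ regularity estimate is $O(q)$. The Aubin–Nitsche argument, with the interpolation operator of [4], yields $\|e\|_q\lesssim qh\|w\|_{1,\infty}$ uniformly in $q$. Insert this in
$$\|e\|_\infty\lesssim h^{-d/q}\|e\|_q+h\|\nabla e\|_\infty$$
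and take $q=|\log h|$. This proves (3.5) for $R$.

Now pull a component of $\mathcal A$ back to $\hat\Omega$ by $\Phi_h^{-1}\circ F_h\circ\hat\Phi_h$. The discrete space becomes the one in (R). By (A1) and (3.1), the coefficients differ from those of the pull-back by $F$ by $o(1)$ in $L^\infty$ and by $O(h)$ in $L^4$. The first bound preserves (3.4). By the second bound and (3.4), the two Ritz projections of $w$ differ by at most $Ch\|w\|_{1,\infty}$ in $W^{1,4}$. Since $4>d$, the Sobolev and inverse inequalities give (3.5). ∎

**Lemma 3.2 (Stability of the linearized problem).** *For $2\le q<\infty$, estimate (3.4) holds with $\mathcal B$ in place of $\mathcal A$.*

*Proof.* Otherwise there are $h\to0$ and $w_h\in\mathbf W_h$ with $\|w_h\|_{1,q}=1$ for which the supremum tends to zero. A subsequence converges weakly in $W^{1,q}$ to some $w\in\mathbf W$.

Test with $I_h\varphi$, where $\varphi\in C^\infty(\mathbb R^d)\times C_c^\infty(\Omega)$. By (3.2) and density, $\mathcal B(w,\cdot)=0$ on $\mathbf W$. Lemma 2.3 gives $w=0$, and hence $\mathcal K(w_h,\cdot)\to0$ in $(W^{1,q'})'$. Now (3.4) gives $\|w_h\|_{1,q}\to0$, a contradiction. ∎

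## 4. Shape discretization

Each boundary node moves along a prescribed line, and the interior nodes follow by a linear rule. Call $\varphi\in V_h^d$ *admissible* if $\varphi(z)$ is parallel to $m(z)$ at every boundary node $z$.

**(A2)** $\Theta_h$ is a linear space of admissible fields. For every admissible $\varphi$, exactly one field $E_h\varphi\in\Theta_h$ has the same boundary values. Moreover, $\|E_h\varphi\|_{1,r}\le C_r\|\varphi\|_{1,r}$ for $1<r<\infty$.

The discrete designs are the meshes $(\mathrm{id}+\theta)(\mathcal T_h)$ with $\theta\in\Theta_h$.

**Example 4.1 (Harmonic mesh motion).** Fix a smooth field $\hat m$ on $\partial\hat\Omega$. Move each boundary node $\hat z$ of $\hat{\mathcal T}_h$ to $\hat z+t_{\hat z}\hat m(\hat z)$, and extend these positions to a discrete harmonic map on $\hat\Omega_h$. The numbers $t_{\hat z}$ are the design variables. This method uses no information about $\Omega$.

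Suppose that $\Gamma$ is parametrized by $\mathrm{id}+\bar t\hat m$ with $\bar t$ smooth. Suppose also that the harmonic extension $F$ of this map is a diffeomorphism onto $\overline\Omega$, and that $m=\hat m\circ F^{-1}$ is transversal to $\Gamma$. Both hold, for instance, if $\hat m$ is the normal of $\partial\hat\Omega$ and $\bar t$ is small in $C^2$.

Let $F_h$ be the design with $t_{\hat z}=\bar t(\hat z)$, extend $F$ smoothly, and let $\hat I_h$ be the interpolation on $\hat{\mathcal T}_h$. For discrete $\chi$ with zero trace,
$$\int_{\hat\Omega_h}\nabla(F_h-\hat I_hF):\nabla\chi\,dx=\int_{\hat\Omega_h}\big(\nabla(F-\hat I_hF):\nabla\chi+\Delta F\cdot\chi\big)\,dx.$$
Here $\Delta F=O(h^{k+1})$, because it vanishes on $\hat\Omega$. The Dirichlet part of (3.4) also holds on $\hat\Omega_h$, by the same perturbation argument. With $q=4$ it gives (A1). With $q=r$ it shows that the discrete harmonic extension is bounded in $W^{1,r}$, which gives (A2) after transport by $F_h$.

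For small $\theta\in\Theta_h$, let $j_h(\theta)$ be the cost (1.1a) evaluated with the Galerkin solution of (1.1b) on the moved mesh. All integrals are computed exactly. The discrete problem is

$$\min\ \{\,j_h(\theta):\ \theta\in\Theta_h,\ \|\theta\|_{1,\infty}\le\rho\,\}. \tag{4.1}$$

Under our identification, the moved domain is $\Omega(\Phi_h-\mathrm{id}+\theta)$, and its finite element space pulls back to $V_h^0$. Put
$$\mathbf X_h=\Theta_h\times(V_h^0)^2\subset\mathbf X,\qquad Z_h^0=(\Phi_h-\mathrm{id},\,I_h\bar u).$$
The discrete state equation, the discrete adjoint equation and the condition $j_h'(\theta_h)=0$ together form the following system. Seek $Z_h=(\Phi_h-\mathrm{id}+\theta_h,\,y_h,\,p_h)\in Z_h^0+\mathbf X_h$ such that

$$L'(Z_h)\tilde Z=0\qquad\forall\tilde Z\in\mathbf X_h. \tag{4.2}$$

This is a conforming Galerkin method for (2.3), in which the geometric error is part of the approximation error. By (3.1) and (3.2),

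$$e:=Z_h^0-\bar Z\in\mathbf X_m,\qquad\|e\|_\infty+h\|e\|_{1,\infty}\lesssim h^{k+1}. \tag{4.3}$$

The two main results of this section are as follows. Assumptions (A1) and (A2) remain in force for the rest of the paper.

**Theorem 4.1 (Existence and local uniqueness).** *Let $\Omega$ be nonsingular. There are $\rho_1,h_1>0$ such that, for $h<h_1$, (4.2) has exactly one solution with $\|Z_h-\bar Z\|_{1,\infty}\le\rho_1$. It satisfies*
$$\|Z_h-\bar Z\|_{1,8}\lesssim h^k,\qquad\|Z_h-\bar Z\|_{1,\infty}\lesssim h^{k-d/8}. \tag{4.4}$$

**Theorem 4.2 (Uniform quadratic growth).** *Assume (2.6). There are $\rho,\mu,h_2>0$ such that, for $h<h_2$,*
$$j_h(\theta)\ge j_h(\theta_h)+\mu\|\theta-\theta_h\|_{1,2}^2\qquad\forall\theta\in\Theta_h\text{ with }\|\theta\|_{1,\infty}\le\rho.$$
*In particular, $\theta_h$ is the unique solution of (4.1).*

Both proofs use a discrete version of (2.9). For $w=(a,b)\in\mathbf W_h$, define
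$$\eta(w)=E_hI_h(am)-I_h(am)\in(V_h^0)^d,\qquad P_hw=I_h\big(T(w,\eta(w))\big).$$

**Lemma 4.3 (Discrete Eulerian unknowns).** *The map $P_h$ is a bijection from $\mathbf W_h$ onto $\mathbf X_h$. For $1<r<\infty$,*
$$\|P_hw\|_{1,r}\simeq\|w\|_{1,r},\qquad\|P_hw-T(w,\eta(w))\|_{1,r}\lesssim h\|w\|_{1,r}, \tag{4.5}$$
$$\big|\mathcal H(P_hw,P_h\tilde w)-\mathcal B(w,\tilde w)\big|\lesssim h\|w\|_{1,r}\|\tilde w\|_{1,r'}. \tag{4.6}$$

*Proof.* The first component of $P_hw$ is $E_hI_h(am)\in\Theta_h$. The other components vanish at the boundary nodes, because $T(a,0,0)=(am,0)$ on $\Gamma$. So $P_hw\in\mathbf X_h$.

Conversely, let $Z=(\theta,v)\in\mathbf X_h$ and put $(a,b,\eta)=I_h(T^{-1}Z)$. Then $b$ and $\eta$ vanish at the boundary nodes. Since $\theta=I_h(am)+\eta$ belongs to $\Theta_h$, the uniqueness in (A2) gives $\eta=\eta(a,b)$. This constructs the inverse of $P_h$.

By (A2) and (3.3), $\|\eta(w)\|_{1,r}\lesssim\|w\|_{1,r}$. Applying (3.3) to the entries of $T$ and $T^{-1}$ proves (4.5). Then (4.6) follows from (2.10). ∎

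**Proof of Theorem 4.1.** Equip $\mathbf X_h$ with the $W^{1,8}$ norm, and $\mathbf X_h'$ with the norm dual to that of $W^{1,8/7}$. By Lemmas 3.2 and 4.3, the operator $\mathcal H_h:\mathbf X_h\to\mathbf X_h'$ induced by $\mathcal H$ has a uniformly bounded inverse. Define
$$\mathscr G(Z)=Z-\mathcal H_h^{-1}L'(Z_h^0+Z).$$
Then $Z_h^0+Z$ solves (4.2) if and only if $\mathscr G(Z)=Z$.

*Step 1: contraction.* Let $Z_1,Z_2$ belong to the convex set $\mathcal C=\{Z\in\mathbf X_h:\|e+Z\|_{1,\infty}\le\rho_1\}$. Then
$$\mathscr G(Z_1)-\mathscr G(Z_2)=\mathcal H_h^{-1}\int_0^1\big(\mathcal H-L''(Z_h^0+tZ_1+(1-t)Z_2)\big)(Z_1-Z_2,\cdot)\,dt.$$
By (2.2), its norm is at most $C\rho_1\|Z_1-Z_2\|_{1,8}$. Fix $\rho_1$ so small that (2.2) applies and $C\rho_1\le\frac12$. This proves uniqueness in $\mathcal C$.*Step 2: an invariant ball.* By (2.3) and (4.3), $\|\mathscr G(0)\|_{1,8}\le C_0h^k$. If $\|Z\|_{1,8}\le2C_0h^k$, then (3.3) gives $\|e+Z\|_{1,\infty}\lesssim h^{k-d/8}$. For small $h$, this ball therefore lies in $\mathcal C$. By Step 1 it is mapped into itself. Banach's fixed point theorem completes the proof. ∎

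**Proof of Theorem 4.2.** Suppose that the assertion fails. Then there are sequences $h\to0$ and $\theta\in\Theta_h$ with $\|\theta\|_{1,\infty}\to0$ and

$$j_h(\theta)-j_h(\theta_h)\le o(s^2),\qquad s:=\|\theta-\theta_h\|_{1,2}>0. \tag{4.7}$$

Put $\vartheta=\theta-\theta_h$. By (4.4), $\varepsilon:=\|\vartheta\|_{1,\infty}\to0$, and hence $s\to0$.

*Step 1: choice of the multiplier.* Let $y_h+z_1$ be the transported discrete state of $\theta$. Subtract the two state equations and test with $z_1$. Since $\|y_h\|_{1,\infty}\lesssim1$, we obtain $\|z_1\|_{1,2}\lesssim s$. Define
$$z_2=I_h\big(\nabla\bar p\cdot\vartheta-\omega^2(z_1-\nabla\bar y\cdot\vartheta)\big).$$
It belongs to $V_h^0$, because $\nabla\bar p+\omega^2\nabla\bar y=0$ on $\Gamma$. At every node, the Eulerian increment of $Y=(\vartheta,z_1,z_2)\in\mathbf X_h$ is parallel to $n_+$. By Lemma 4.3,
$$Y=sP_h(a_h,0),\qquad\|a_h\|_{1,2}\simeq1.$$

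*Step 2: expansion of the cost.* Both $Z_h$ and $Z_h+Y$ satisfy the discrete state equation. Therefore
$$j_h(\theta)-j_h(\theta_h)=L(Z_h+Y)-L(Z_h).$$
The integrand of $L$ is quadratic in $\nabla v$, and $Z_h$ is bounded in $W^{1,\infty}$. With $z=(z_1,z_2)$, the growth condition on $\ell$ bounds the third derivative of the integrand along this segment by
$$C\varepsilon\big(|\vartheta|^2+|\nabla\vartheta|^2+|\nabla z|^2\big)+C\big(|z|^3+|z|^6\big).$$
Its integral is $o(s^2)$, since $H^1(\Omega)\subset L^6(\Omega)$. Taylor's formula, (4.2), (2.2) and (4.4) now give
$$j_h(\theta)-j_h(\theta_h)=\tfrac12\mathcal H(Y,Y)+o(s^2).$$
In view of (4.6) and (4.7),

$$\limsup_{h\to0}\Big(\|a_h\|_{1,2}^2+\mathcal K\big((a_h,0),(a_h,0)\big)\Big)\le0. \tag{4.8}$$

*Step 3: passage to the limit.* Along a subsequence, $a_h\rightharpoonup a$ and $\eta(a_h,0)\rightharpoonup\eta$ in $H^1$. By (4.5), $Y/s\rightharpoonup Z^*:=T(a,0,\eta)$.

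For $\varphi\in C_c^\infty(\Omega)$, the expression $L'(\cdot)(0,0,I_h\varphi)$ vanishes at both $Z_h$ and $Z_h+Y$. It is affine in $v_1$ and independent of $v_2$, so its first order Taylor remainder is $O(s^2)$. Dividing by $s$ and passing to the limit shows that $Z^*$ satisfies (2.4).

Weak lower semicontinuity, the compactness of $\mathcal K$ and (4.8) give $\mathcal H(Z^*,Z^*)\le0$. By (2.5) and (2.6), $a=0$ on $\Gamma$. Lemma 2.1(b) then shows that the first component of $an_+$ vanishes in $\Omega$. Hence $a=0$, and the $\mathcal K$ term in (4.8) tends to zero. It follows that $\|a_h\|_{1,2}\to0$, which contradicts Step 1. ∎

## 5. Error estimates

Let $Z_h$ be the solution from Theorem 4.1. Set
$$\Psi_h=\Phi_h+\theta_h,\qquad\Omega_h^*=\Psi_h(\Omega),\qquad u_h^*=(y_h,p_h)\circ\Psi_h^{-1}.$$
Thus $\Omega_h^*$ is the computed domain, and $u_h^*$ consists of the computed state and adjoint state. The Hausdorff distance is denoted by $d_H$.

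**Theorem 5.1 (Convergence rates).** *Let $\Omega$ be a nonsingular stationary shape, and assume (A1) and (A2). Then*

- (a) $d_H(\Gamma,\partial\Omega_h^*)\le\|\Psi_h-\mathrm{id}\|_{L^\infty(\Gamma)}\lesssim h^{k+1}|\log h|$ *and* $\|\Psi_h-\mathrm{id}\|_{W^{1,\infty}(\Gamma)}\lesssim h^k$,
- (b) $\|\bar u-u_h^*\|_{L^\infty(\Omega_h^*)}\lesssim h^{k+1}|\log h|$ *and* $\|\bar u-u_h^*\|_{W^{1,\infty}(\Omega_h^*)}\lesssim h^k$,
- (c) $|J(\Omega)-j_h(\theta_h)|\lesssim h^{2k}$.

*In particular, under (2.6) these estimates hold for the unique minimizer of (4.1).*

### 5.1. Supercloseness

By Lemma 4.3 and (4.3), we may write
$$Z_h-Z_h^0=P_hw_h,\qquad e=T(w_e,\eta_e),$$
with $w_h\in\mathbf W_h$, $w_e\in\mathbf W$ and $\eta_e\in H^1_0(\Omega)^d$. These satisfy $\|w_h\|_{1,8}\lesssim h^k$ and $\|w_e\|_{1,\infty}\lesssim h^k$. Put $w=w_h+w_e$. Then

$$Z_h-\bar Z=T\big(w,\eta(w_h)+\eta_e\big)+r_h,\qquad r_h=P_hw_h-T(w_h,\eta(w_h)). \tag{5.1}$$

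By (4.5), the Sobolev inequality and (3.3),

$$\|r_h\|_\infty\lesssim\|r_h\|_{1,8}\lesssim h^{k+1},\qquad\|r_h\|_{1,\infty}\lesssim h\,\|(w_h,\eta(w_h))\|_{1,\infty}\lesssim h^k. \tag{5.2}$$

The next lemma shows that $w$ is, to leading order in $W^{1,4}$, the error of a linear Ritz projection.

**Lemma 5.2 (Supercloseness).** *The function $\xi_h=w_h+R_hw_e\in\mathbf W_h$ satisfies $\|\xi_h\|_{1,4}\lesssim h^{k+1}|\log h|$.*

*Proof.* Let $\tilde w\in\mathbf W_h$. Both $L'(Z_h)$ and $L'(\bar Z)$ vanish on $P_h\tilde w$. Hence (2.2) and (4.4) yield
$$|\mathcal H(Z_h-\bar Z,P_h\tilde w)|\lesssim\|Z_h-\bar Z\|_{1,8}^2\,\|\tilde w\|_{1,4/3}\lesssim h^{2k}\|\tilde w\|_{1,4/3}.$$
Replace $P_h\tilde w$ by $T(\tilde w,\eta(\tilde w))$, and omit $r_h$ from (5.1). By (4.4), (4.5) and (5.2), each change costs at most $Ch^{k+1}\|\tilde w\|_{1,4/3}$. Since $2k\ge k+1$, (2.10) gives
$$|\mathcal B(w,\tilde w)|\lesssim h^{k+1}\|\tilde w\|_{1,4/3}.$$
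The definition of $R_h$ implies
$$\mathcal B(\xi_h,\tilde w)=\mathcal B(w,\tilde w)-\mathcal K(w_e-R_hw_e,\tilde w).$$
By (2.11) and (3.5), the last term is bounded by $Ch^{k+1}|\log h|\,\|\tilde w\|_{1,1}$. Lemma 3.2 with $q=4$ concludes the proof. ∎

**Proof of Theorem 5.1.** We have $w=\xi_h+(w_e-R_hw_e)$. Since $4>d$, Lemma 5.2, (3.5) and the Sobolev and inverse inequalities give

$$\|w\|_\infty\lesssim h^{k+1}|\log h|,\qquad\|w\|_{1,\infty}\lesssim h^k. \tag{5.3}$$

Write $w=(a,b)$ and $Z_h-\bar Z=(\vartheta,v)$, so that $\vartheta=\Psi_h-\mathrm{id}$.

On $\Gamma$, (5.1) shows that $\vartheta$ equals $am$ plus the first component of $r_h$. Thus (5.2) and (5.3) prove (a).

In $\Omega$, the same formula shows that $v-\nabla\bar u\,\vartheta$ equals $an_++bn_-$ plus a smooth matrix times $r_h$. It therefore satisfies both bounds in (5.3). Moreover,
$$(u_h^*-\bar u)\circ\Psi_h=(v-\nabla\bar u\,\vartheta)-\big(\bar u\circ(\mathrm{id}+\vartheta)-\bar u-\nabla\bar u\,\vartheta\big).$$
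The last bracket is $O(\|\vartheta\|_\infty^2)$ in $L^\infty$ and $O(\|\vartheta\|_\infty\|\vartheta\|_{1,\infty})$ in $W^{1,\infty}$. By (4.4), $\|\vartheta\|_\infty\lesssim h^k$ and $\Psi_h$ is uniformly bi-Lipschitz. This proves (b).

Finally, $j_h(\theta_h)-J(\Omega)=L(Z_h)-L(\bar Z)$. By (2.3) this is $O(\|Z_h-\bar Z\|_{1,2}^2)$, and (c) follows from (4.4). ∎

### 5.2. Sharpness and volume constraints

**Corollary 5.3 (Polygonal and polyhedral shapes).** *For $k=1$,*
$$h^2\lesssim d_H(\Gamma,\partial\Omega_h^*)\lesssim h^2|\log h|.$$

*Proof.* Let $x_0$ be a point at which $\Gamma$ touches a circumscribed sphere. The Hessian of the signed distance $\sigma$ to $\Gamma$, taken positive outside, is positive definite on the tangent space at $x_0$. By Theorem 5.1(a) and quasi-uniformity, $\partial\Omega_h^*$ has an edge of length $\simeq h$ within $O(h)$ of $x_0$, whose direction is asymptotically tangential. The second difference of $\sigma$ formed with its endpoints and midpoint is at least $ch^2$. Hence $|\sigma|\ge ch^2/4$ at one of these three points. ∎

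Now impose the constraint $|G|=|\Omega|$. Stationarity then means that (2.3) holds with $\ell+\bar\lambda$ in place of $\ell$, for some $\bar\lambda\in\mathbb R$. We absorb $\bar\lambda$ into $\ell$, which changes the cost by a constant on the feasible set.

**Corollary 5.4 (Prescribed volume).** *Suppose that the inequality in (2.6) holds whenever $\int_\Gamma\theta\cdot\nu\,ds=0$. Add to (4.1) the constraint that the moved domain has volume $|\Omega|$. Then, for some $\rho>0$ and all small $h$, this problem has a unique minimizer, and the estimates of Theorem 5.1 hold.*

*Proof.* The functions $t_n$ in Lemma 2.2 may be chosen with mean zero, so again $\ell(\cdot,0)>0$ on $\Gamma$. Introduce an additional unknown $\lambda\in\mathbb R$, and add
$$\lambda\Big(\int_\Omega\det(I+\nabla\theta)\,dx-|\Omega|\Big)$$
to $L$. Then $(\bar Z,0)$ is a critical point. The form $\mathcal B$ acquires the terms $\int_\Gamma(\lambda\tilde a+\tilde\lambda a)\,m\cdot\nu\,ds$. Add $\lambda\tilde\lambda$ to $\mathcal A$, and put these terms and $-\lambda\tilde\lambda$ into $\mathcal K$. Compactness and (2.11) are preserved.

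Let $(a,b,\lambda)$ lie in the kernel of the enlarged form, and let $Z=T(a,b,0)$. Testing with $\tilde\lambda$ gives $\int_\Gamma\theta\cdot\nu\,ds=0$. Also, $Z$ satisfies (2.4) and $\mathcal H(Z,Z)=0$. Hence $\theta=0$ on $\Gamma$. Lemma 2.1(b) gives $a=b=0$, and testing with $\tilde a=m\cdot\nu$ gives $\lambda=0$.

Thus Lemma 2.3 holds for the enlarged system. Let $T$, $P_h$ and $R_h$ act as the identity on $\lambda$. The proofs of Lemma 3.2 and Theorems 4.1 and 5.1 then apply unchanged.

In the proof of Theorem 4.2, give $Y$ a zero $\lambda$-component. The two domains compared there have equal volume, so the added term vanishes at both. Dividing the difference of their volumes by $s$ shows that the deformation in $Z^*$ has mean normal component zero. The restricted second order condition therefore suffices in Step 3. ∎

## Conclusions

Near a smooth shape that satisfies the second order sufficient condition in $H^{1/2}$, the moving mesh method needs no regularization. It locates the optimal boundary to the accuracy of interpolation, up to a logarithm, even with linear elements. The reason is that, in Eulerian unknowns, the linearized optimality system is a compact perturbation of a Neumann problem and a Dirichlet problem, and this structure survives discretization.

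The results are local, and they require the interior nodes to follow the boundary by a rule such as (A2). We have not shown that the logarithm is necessary. Neumann conditions on the free boundary are not covered. Neither are problems in which $\ell(\cdot,0)$ vanishes on the optimal boundary, for which (2.6) fails.
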